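# The Ehlers–Pirani–Schild theorem for finitely many light rays and for non-quadratic light cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matveev and Scholz proved that if all null geodesics of an indefinite conformal structure in dimension $n\ge3$ are geodesics of a projective structure, then the projective structure contains a Weyl connection. We strengthen this in two directions. First, we find the exact number of null geodesic congruences that is needed: $6$ for $n=3$, and $\lfloor (n+1)^2/2\rfloor-1$ for $n\ge4$, hence $11$ in spacetime. Second, we drop the assumption that the light cones are quadrics. The theorem remains true for all normal algebraic ray cones. It fails for nonsingular polynomial dispersion relations of every degree at least $3$, and for these we classify all compatible pairs. They are projectively flat except for cubics in dimension three, where a curved family depending on an arbitrary function of three variables appears. We also classify the compatible pairs with generic smooth cones.

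## 1. Introduction

All objects are smooth, $M$ has dimension $n\ge3$, and repeated indices are summed unless stated otherwise. A projective structure $\mathscr P$ is a class of torsion-free connections related by
$$\Gamma^k_{ij}\mapsto\Gamma^k_{ij}+\delta^k_i\psi_j+\delta^k_j\psi_i.\tag{1}$$
Its geodesics are unparametrized curves.

### 1.1. Previous results

Ehlers, Pirani and Schild [EPS] proposed to derive Weyl geometry from the requirement that light rays be geodesics of the projective structure of free fall. Matveev and Trautman [MT] gave a criterion for the stronger property that $\mathscr P$ contain the Levi-Civita connection of a metric in the conformal class. The claim of [EPS] was proved by Matveev and Scholz.

**Theorem** ([MS]). *Let $g$ be an indefinite metric. If every null geodesic of $g$ is a geodesic of $\mathscr P$, then $\mathscr P$ contains a Weyl connection of $[g]$.*

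To my knowledge this is the strongest existence theorem of its kind. Recent related work treats other questions: Weyl metrizability of a given projective structure [Mak], and Galilei and Carroll versions of Weyl's uniqueness theorem [SRV].

Concerning finitely many geodesics, Matveev [Mat] remarks that twelve geodesics in general position through each point determine a four-dimensional projective structure. The underlying interpolation problem, for the twisted tangent bundle at general points of projective space, was solved by Lauze [La]. Null directions lie on a quadric, so they are not general in this sense. For $n=4$, closely related algebra of points on a quadric surface is developed in [GMR].

Non-quadratic light cones occur in Lorentz–Finsler geometry [JS] and in the theory of polynomial dispersion relations [RRS]. Flatness theorems for cone structures are known under other hypotheses, such as the existence of a holomorphic characteristic connection or an origin in ordinary differential equations [H1, H2, FK]. I know of no earlier extension of [MS] to such cones. None of the results just quoted is used in the proofs below.

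### 1.2. The exact number of light rays

Let $g$ be a nondegenerate indefinite form on an $n$-dimensional real vector space $V$. Let $\mathcal W$ be the $2n$-dimensional space of symmetric bilinear maps $D:V\times V\to V$ of the form
$$D(v,v)=g(v,v)\varphi+\eta(v)v,\qquad \varphi\in V,\ \eta\in V^*.$$
Call a family of nonzero null vectors *determining* if every symmetric bilinear $D$ that satisfies $D(v,v)\in\mathbb Rv$ for all $v$ in the family lies in $\mathcal W$. Put
$$N(3)=6,\qquad N(n)=\left\lfloor\frac{(n+1)^2}{2}\right\rfloor-1\quad(n\ge4).$$
A *null geodesic congruence* is a foliation by null geodesics.

**Theorem 1.**

(a) *All $N(n)$-tuples of null vectors outside a nowhere dense algebraic subset are determining. No smaller family is determining.*

(b) *Suppose that $N(n)$ null geodesic congruences of $(M,g)$ consist of geodesics of $\mathscr P$, and that their directions are determining at a dense set of points. Then $\mathscr P$ contains a Weyl connection of $[g]$.*

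(c) *For any $g$ and any fewer than $N(n)$ null geodesic congruences, some projective structure has all their curves as geodesics and contains no Weyl connection of $[g]$.*

(d) *For $n=3$, any six distinct null directions are determining. In four-dimensional Lorentzian signature, the following eleven directions are determining: any six on a circle of the celestial sphere, together with any five off that circle of which no four are concyclic.*

### 1.3. Non-quadratic cones

A *dispersion relation* is a hypersurface $\Sigma=\{H=0\}$ in an open conic subset of $T^*M\setminus0$, where $H(x,p)$ is positively homogeneous of degree $m$ in $p$. Write
$$H^i=\partial H/\partial p_i,\qquad H^{ij}=\partial^2H/\partial p_i\partial p_j,\qquad v=(H^1,\dots,H^n).$$
We require that $v\neq0$ on $\Sigma$ and that every fibre $\Sigma_x$ is nonempty.

By Euler's identity, $p$ lies in the kernel of the restriction of $(H^{ij})$ to $T_p\Sigma_x=v^\perp$. Call $p$ *nondegenerate* if it spans this kernel. We also require that nondegenerate points are dense in every $\Sigma_x$. Indefinite conformal structures and strongly convex Lorentz–Finsler cones satisfy these requirements.

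*Light rays* are the projections to $M$ of the Hamiltonian trajectories of $H$ in $\Sigma$. The *ray cone* at $x$ is the set of multiples of the vectors $v(x,p)$, $p\in\Sigma_x$. For a connection, put
$$\nabla_i=\frac{\partial}{\partial x^i}+\Gamma^k_{ij}p_k\frac{\partial}{\partial p_j},\qquad \nabla H=(\nabla_iH)\,dx^i.$$
We call the pair $(\mathscr P,\Sigma)$

- *light cone compatible* if all light rays are geodesics of $\mathscr P$;
- *Weyl compatible* if the cones are parallel for some $\nabla\in\mathscr P$, that is, $\nabla H=0$ on $\Sigma$.

For $H=g^{ij}p_ip_j$ these are the notions of [MS].

**Theorem 2.** *Let $L$ be a field of homogeneous polynomials of degree at least $2$ on the tangent spaces, vanishing on the ray cones. Suppose that for each $x$ the complex critical set of $L_x$ has dimension at most $n-3$. Then light cone compatibility and Weyl compatibility are equivalent. When they hold, exactly one $\nabla\in\mathscr P$ satisfies $\nabla L=\theta\otimes L$ for some $1$-form $\theta$. The bound $n-3$ cannot be replaced by $n-2$.*

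The case $L=g$ is the theorem of [MS]. For $n=4$, Theorem 2 covers projective ray surfaces of any degree with finitely many complex singular points, such as the Fresnel quartic of a biaxial crystal.

The answer is different when $H$ is the polynomial. Call a homogeneous polynomial *nonsingular* if its gradient has no zero in $\mathbb C^n\setminus0$. Put
$$h_t(p)=\tfrac13(p_1^3+p_2^3+p_3^3)+t\,p_1p_2p_3,$$
which is nonsingular for real $t\ne-1$. In the next theorem $f$ denotes a nowhere vanishing function.

**Theorem 3.** *Let $H$ be a field of nonsingular polynomials of degree $m\ge3$, each having nonzero real zeros, and let $\Sigma$ be its zero set in $T^*M\setminus0$.*

(a) *Let $(n,m)\ne(3,3)$. Then $(\mathscr P,\Sigma)$ is light cone compatible if and only if near each point there are coordinates in which the geodesics of $\mathscr P$ are straight lines and*
$$H=f(x)\,\Phi(p_1,\dots,p_n,\ p_ix^i),$$
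*where $\Phi$ is a form of degree $m$ in $n+1$ variables with constant coefficients.*

(b) *Let $(n,m)=(3,3)$. Then $(\mathscr P,\Sigma)$ is light cone compatible if and only if near each point there are coordinates and a function $t(x)\neq-1$ such that $H=f(x)\,h_{t(x)}(p)$ and $\mathscr P$ is represented by*
$$\Gamma^i_{ii}=-t^2\sigma_i,\quad \Gamma^i_{jk}=-t\sigma_i,\quad \Gamma^k_{jj}=\sigma_i,\quad \Gamma^j_{ij}=\Gamma^j_{ji}=0,\qquad \sigma_i=\frac{t_i}{1+t^3}.\tag{2}$$
*Here $(i,j,k)$ runs over the permutations of $(1,2,3)$, there is no summation, and $t_i=\partial t/\partial x^i$. The function $t$ is arbitrary, and $\mathscr P$ need not be flat.*

(c) *In both cases, the pair is Weyl compatible if and only if near each point there are coordinates in which the geodesics are straight lines and $H=f(x)H_0(p)$. In (b) this means that $dt=0$. For every $n\ge3$ and $m\ge3$ there are light cone compatible pairs that are not Weyl compatible.*

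For $t<-1$ the cubic $h_t=0$ has a strongly convex oval. Thus (b) gives Lorentz–Finsler cone structures that are light cone compatible, but not Weyl compatible, with a curved projective structure.

Finally, call $\Sigma_x$ *generic* if the only homogeneous quadratic vector fields on $T_x^*M$ tangent to it are the radial fields $\ell(p)p$ with $\ell$ linear.

**Theorem 4.** *Suppose that $\Sigma_x$ is generic for a dense set of $x$. Then $(\mathscr P,\Sigma)$ is light cone compatible if and only if $\mathscr P$ is flat and, in coordinates with straight geodesics, $\Sigma$ is locally the preimage of a hypersurface under*
$$(x,p)\mapsto(p,\ p_ix^i)\in\mathbb R^{n+1}.$$
*Generic cones are open and dense, in the $C^\infty$ topology, among cones over closed hypersurfaces of $S^{n-1}$.*

We do not classify the compatible pairs whose cones fall under none of Theorems 2–4.

## 2. Proof of Theorem 1

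We use that the complex null cone is irreducible and that every nonempty open part of the real null cone is Zariski dense in it. In particular, a quadratic form vanishing on the real null cone is a multiple of $g$.

### The lower bound in (a)

Each vector imposes $n-1$ linear conditions on $D$. A determining family of $N$ vectors therefore has $(n-1)N\ge n^2(n+1)/2-2n$, that is,
$$N\ge\frac{n(n+2)}2-1-\frac1{n-1}.$$
The least such integer is $N(n)$.

### The upper bound in (a)

The solution space of the system $D(v_a,v_a)\wedge v_a=0$ always contains $\mathcal W$. Being determining is thus a maximal rank condition. It is Zariski open and unchanged by complexification. All nondegenerate forms are equivalent over $\mathbb C$, so it suffices to find one determining family of at most $N(n)$ vectors for one $g$.

Take the Lorentzian form $g(v,v)=\sum_{i\ne j}v^iv^j$ on $\mathbb R^n$. The standard basis vectors $e_i$ are null. The idea is to use several null bases that are orthonormal for the Euclidean product.

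*Step 1: choice of bases.* Since the matrix of $g$ has trace zero, the formula $U\mapsto (g(Ue_i,Ue_i))_{i=1}^n$ defines a map
$$\Psi:SO(n)\to\Big\{y\in\mathbb R^n:\sum y_i=0\Big\}.$$
Its differential at the identity sends a skew matrix to twice its vector of column sums, and is surjective. So $\Psi^{-1}(0)$ is a manifold near the identity. Its tangent space consists of the skew matrices with zero column sums.

By Walecki's classical construction, the complete graph on $n$ vertices contains $r=\lfloor (n-1)/2\rfloor$ edge-disjoint Hamiltonian cycles. Regard them as cyclic permutations $\pi_1,\dots,\pi_r$ and define
$$A_se_i=e_{\pi_s(i)}-e_{\pi_s^{-1}(i)}.$$
Each $A_s$ is skew with zero column sums. Choose curves $U_s(\varepsilon)$ in $\Psi^{-1}(0)$ with $U_s(0)=\mathrm{Id}$ and $U_s'(0)=A_s$. Let $S_\varepsilon$ be the family of the $(r+1)n$ null vectors $e_i$ and $U_s(\varepsilon)e_i$.

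*Step 2: quadrics through these vectors.* For $\varepsilon\ne0$, a quadratic form $q$ vanishes on $S_\varepsilon$ exactly when, for all $i$ and $s$,
$$q(e_i,e_i)=0,\qquad \varepsilon^{-1}\big(q(U_se_i,U_se_i)-q(e_i,e_i)\big)=0.$$
This linear system extends continuously to $\varepsilon=0$, where it becomes
$$q(e_i,e_i)=0,\qquad q(e_i,e_{\pi_s(i)})=q(e_i,e_{\pi_s^{-1}(i)}).$$
The limit system says that the diagonal entries of $q$ vanish and that the off-diagonal entries are constant along each of the $r$ cycles. Its solution space has dimension
$$k=r+\binom n2-rn=\begin{cases}(n-1)/2,& n\text{ odd},\\ n-1,& n\text{ even}.\end{cases}$$
Fix a small $\varepsilon\neq0$. By semicontinuity of rank, the space $I$ of quadratic forms vanishing on $S_\varepsilon$ has dimension $k'\le k$. It contains $g$.

*Step 3: a trace argument.* Suppose that $D(v,v)\in\mathbb Rv$ on $S_\varepsilon$. After subtracting a term $\eta(v)v$, we may assume that $D(e_i,e_i)=0$ for all $i$. Since $U_s$ is orthogonal,
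$$\sum_iD(U_se_i,U_se_i)=\sum_iD(e_i,e_i)=0.$$
The summands on the left are multiples of linearly independent vectors, so each vanishes. Hence every component of $D$ lies in $I$. If $k'=1$, then $S_\varepsilon$ is determining. This is always the case for $n=3$, where $S_\varepsilon$ has six members.

*Step 4: the remaining vectors.* Let $k'\ge2$. Evaluations at null vectors span $(I/\mathbb Rg)^*$, null vectors span $\mathbb R^n$, and $k'<n$. So general null vectors $w_1,\dots,w_{k'}$ have two properties: they are linearly independent, and the evaluations at any $k'-1$ of them form a basis of $(I/\mathbb Rg)^*$. There is then a relation
$$\sum_a c_a\,q(w_a,w_a)=0\quad\text{for all }q\in I,$$
with every $c_a\ne0$.

Suppose in addition that $D(w_a,w_a)=\lambda_aw_a$ for each $a$. Applying the relation to the components of $D$ gives $\sum_a c_a\lambda_aw_a=0$, so all $\lambda_a$ vanish. The components of $D$ therefore vanish at the $w_a$, and so are multiples of $g$. Thus $D\in\mathcal W$.

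We have used at most $(r+1)n+k$ vectors, and this number equals $N(n)$ for $n\ge4$. This proves (a).

### Parts (b) and (c)

Write a connection in $\mathscr P$ as $\nabla^g+D$, where $\nabla^g$ is the Levi-Civita connection. The Weyl connections of $[g]$ are those with $D(v,v)=g(v,v)\varphi-2g(\varphi,v)v$ for a vector field $\varphi$. By (1), $\mathscr P$ contains one exactly when $D$ is a section of the vector bundle $\mathcal W$. A geodesic of $g$ with velocity $v$ is a geodesic of $\mathscr P$ exactly when $D(v,v)\in\mathbb Rv$ along it.

In (b), it follows that $D\in\mathcal W$ on a dense set, hence everywhere.

In (c), the pointwise linear conditions on $D$ have constant rank on some nonempty open set. By the lower bound, their solutions form a vector bundle there that strictly contains $\mathcal W$. Take a compactly supported section $D$ that is not everywhere in $\mathcal W$, and put $\mathscr P=[\nabla^g+D]$.

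### Part (d)

Let $n=3$, and let $v_1,\dots,v_6$ span distinct null lines. By Bézout's theorem, a quadratic form vanishing at five of them is a multiple of $g$. Since quadratic forms modulo $g$ form a space of dimension five, there is a relation $\sum_a c_av_a\otimes v_a=0$ with all $c_a\ne0$.

If $D(v_a,v_a)=\lambda_av_a$ for each $a$, then $\sum_a c_a\lambda_av_a=0$. These are three independent conditions on $\lambda\in\mathbb R^6$. Their solutions are therefore exactly the three-dimensional space of vectors $\lambda_a=\eta(v_a)$ with $\eta\in V^*$. Then $D(v,v)-\eta(v)v$ vanishes at all six vectors, so it equals $g(v,v)\varphi$.

Now let $n=4$. The six concyclic directions lie in a Lorentzian hyperplane $V'=\ker z$. Split $V=V'\oplus\mathbb Ru$. The $u$-component of $D|_{V'}$ vanishes at the six directions, so it is a multiple of $g|_{V'}$. The case $n=3$ applies to the $V'$-component. After subtracting an element of $\mathcal W$, we therefore have $D|_{V'}=0$, that is, $D(v,v)=z(v)Av$ with $A$ linear.

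The other five vectors are eigenvectors of $A$, and any four of them are linearly independent. Hence $A$ is scalar and $D\in\mathcal W$. ∎

## 3. A criterion for arbitrary cones

We identify $p$ with the $1$-form $p_i\,dx^i$.

**Proposition 5.** *Let $\nabla\in\mathscr P$. The pair $(\mathscr P,\Sigma)$ is light cone compatible if and only if $p\wedge\nabla H=0$ on $\Sigma$.*

*Proof.* Fix $x$ and take coordinates with $\Gamma(x)=0$. On $T_x^*M$ put $w_k=\partial H/\partial x^k=\nabla_kH$ and $s=H^kw_k$. By Hamilton's equations, the covariant acceleration of a light ray at $x$ is
$$a^i=H^k\frac{\partial w_k}{\partial p_i}-H^{ik}w_k=\frac{\partial s}{\partial p_i}-2H^{ik}w_k.$$
Euler's identity gives
$$p_ia^i=(2m-1)s-2(m-1)s=s,$$
and also $p(v)=0$ on $\Sigma_x$.

We must show that $a\in\mathbb Rv$ throughout $\Sigma_x$ if and only if $w\in\mathbb Rp$ throughout $\Sigma_x$. Each of these conditions implies $s=0$ on $\Sigma_x$, so we may assume this. Then on $\Sigma_x$ we have $w\in v^\perp$ and $\partial s/\partial p\in\mathbb Rv$.

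Hence $a\in\mathbb Rv$ exactly when $(H^{ik}w_k)\in\mathbb Rv$, that is, when $w$ lies in the kernel of the restriction of $(H^{ik})$ to $v^\perp$. This kernel always contains $p$, and equals $\mathbb Rp$ on a dense set. The claim follows by continuity. ∎

In particular, Weyl compatibility implies light cone compatibility.

The change (1) adds $\psi(v)p+mH\psi$ to $\nabla H$. So if $\nabla H=b\,p$ on $\Sigma$, then
$$(\mathscr P,\Sigma)\text{ is Weyl compatible}\iff b=-\psi(v)\text{ on }\Sigma\text{ for some 1-form }\psi\text{ on }M.\tag{3}$$

## 4. Proof of Theorem 2

Write $L_i=\partial L/\partial v^i$ and $\nabla_iL=\partial L/\partial x^i-\Gamma^k_{ij}v^jL_k$. Fix $x$, and let $X=\{L_x=0\}\subset\mathbb C^n$.

The polynomial $L_x$ is irreducible, because the common zero set of two factors would be critical and of dimension at least $n-2$. The singular set of $X$ has codimension at least two in $X$. By Serre's criterion, a hypersurface with this property is normal. Consequently every regular function on its smooth part is the restriction of a polynomial [E, Chapters 11 and 18].

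**Relating $\nabla L$ to $\nabla H$.** At a nondegenerate $p\in\Sigma_x$, and for $\lambda\neq0$, the differential of $(\lambda,p)\mapsto\lambda v(x,p)$ has rank $n-1$ and image $\ker p$. This has three consequences.

- The ray cone contains a real hypersurface, so it is Zariski dense in $X$.
- We have $L_i(v)=\mu p_i$ for a function $\mu$ on $\Sigma_x$, first at nondegenerate points and then everywhere by continuity.
- The function $\mu$ is nonzero on a dense set, since the critical set of $L_x$ contains no real hypersurface.

Take coordinates with $\Gamma(x)=0$, a vector $Z\in T_xM$, and a curve in $\Sigma$ through $(x,p)$ with $\dot x=Z$. Differentiating the identities $H=0$, $p(v)=0$ and $L(v)=0$ along it gives
$$Z^i\nabla_iH+\dot p(v)=0,\qquad \dot p(v)+p(\dot v)=0,\qquad Z^i\nabla_iL+\mu\,p(\dot v)=0.$$
Therefore, for every torsion-free connection,
$$(\nabla_iL)(v)=-\mu\,(\nabla_iH)(p)\quad\text{on }\Sigma.\tag{4}$$

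**Constructing the connection.** Assume light cone compatibility. By Proposition 5 and (4), the polynomials $L_j\nabla_iL-L_i\nabla_jL$ vanish on the ray cone, hence on $X$. The quotients $\nabla_iL/L_i$ (no summation) thus define a single regular function on the smooth part of $X$.

This function is homogeneous of degree one. By normality it is the restriction of a linear form $\psi$. Since $X$ lies in no hyperplane, $\psi$ is unique, and hence real. Thus
$$\nabla_iL=\psi(v)L_i+\vartheta_iL$$
for a unique pair of covectors $(\psi,\vartheta)$. They depend smoothly on $x$, because they solve an injective linear system with smooth coefficients.

The change (1) subtracts $\psi(v)L_i+(\deg L)\psi_iL$ from $\nabla_iL$. So exactly one connection in $\mathscr P$ satisfies $\nabla L=\theta\otimes L$ for some $\theta$. By (4), this connection has $\nabla H=0$ on $\Sigma$. The converse implication was noted after Proposition 5.

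**Sharpness.** Let $q_1,q_2$ be non-proportional constant Lorentzian forms in $p$, and let $\ell\neq0$ be linear. For $x$ near $0$ put
$$H_1=q_1(p),\qquad H_2=q_2(p)+(p_ix^i)\,\ell(p).$$
Take $H=H_1H_2$ on the complement of $\{H_1=H_2=0\}$. The product $L$ of the two dual quadratic forms vanishes on the ray cones, and its critical set has dimension $n-2$.

By Proposition 5, $H$ is light cone compatible with the standard flat structure. At $x=0$, condition (3) forces $\psi=0$ on the first sheet and $\psi\ne0$ on the second. So the pair is not Weyl compatible. ∎

## 5. Curvature and syzygies

We use two standard cases of the exactness of the Koszul complex of a regular sequence [E, Chapter 17].

**(K1)** Let $\alpha$ be an exterior $q$-form whose coefficients are homogeneous polynomials of degree $k$ in $p$, and suppose that $p\wedge\alpha=0$. If $k\ge1$, then $\alpha=p\wedge\beta$, where $\beta$ has coefficients of degree $k-1$. If $k=0$ and $q<n$, then $\alpha=0$.

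**(K2)** If $H$ is nonsingular of degree $m$, then $H^1,\dots,H^n$ is a regular sequence. So every polynomial relation $u_lH^l=0$ has the form $u_l=\xi_{lj}H^j$ with $\xi$ skew. In particular, $u=0$ if $\deg u<m-1$.

**Lemma 6.** *Let $H$ be nonsingular of degree $m\ge3$, let $q\in\{1,2\}$, and suppose that $(n,m,q)\ne(3,3,2)$. Let $A^k_l$ be $q$-forms, independent of $p$, such that*
$$p\wedge A^k_l\,p_kH^l=0.$$
*Then $A^k_lp_k=p\wedge Q_l$ for some $(q-1)$-forms $Q_l$ independent of $p$.*

*Proof.* The forms $T_l=p\wedge A^k_lp_k$ have quadratic coefficients and satisfy $T_lH^l=0$. If $m\ge4$, then $T_l=0$ by (K2).

If $m=3$, then (K2) gives $T_l=\xi_{lj}H^j$ with constant $(q+1)$-forms $\xi_{lj}$. Now
$$0=p\wedge T_l=(p\wedge\xi_{lj})H^j$$
is a relation with linear coefficients, so $p\wedge\xi_{lj}=0$ by (K2). Our hypothesis gives $q+1<n$. Hence $\xi_{lj}=0$ by (K1), and again $T_l=0$.

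In both cases (K1) gives the conclusion. ∎

Let
$$R_{ij}{}^k{}_l=\partial_i\Gamma^k_{jl}-\partial_j\Gamma^k_{il}+\Gamma^k_{ia}\Gamma^a_{jl}-\Gamma^k_{ja}\Gamma^a_{il},\qquad R^k_l=\tfrac12R_{ij}{}^k{}_l\,dx^i\wedge dx^j.$$
The vector fields $\nabla_i$ on $T^*M$ satisfy
$$[\nabla_i,\nabla_j]=R_{ij}{}^k{}_l\,p_k\frac{\partial}{\partial p_l},\qquad \nabla_ip_j=\nabla_jp_i.$$
Suppose that, for some functions $B$ and $\theta_i$ of $(x,p)$,
$$\nabla H=B\,p+H\theta,\qquad\theta=\theta_i\,dx^i.\tag{5}$$
Applying the commutator to $H$ gives
$$R^k_l\,p_kH^l=(\nabla B-B\theta)\wedge p+H\,\Theta,\qquad\Theta=\nabla\theta_j\wedge dx^j.\tag{6}$$
If $\theta$ does not depend on $p$, then $\Theta=d\theta$.

**Lemma 7.** *Suppose that at a point $R^k_lp_k=p\wedge Q_l+p_lF$, where the $1$-forms $Q_l$ and the $2$-form $F$ are independent of $p$. Then the projective Weyl tensor vanishes at that point.*

*Proof.* We have $R^k_l=dx^k\wedge Q_l+\delta^k_lF$. The Bianchi identity $R^k_l\wedge dx^l=0$ gives $dx^k\wedge(Q_l\wedge dx^l+F)=0$ for all $k$. Since $n\ge3$, it follows that $F=-Q_l\wedge dx^l$. Writing $Q_l=Q_{jl}\,dx^j$, we obtain
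$$R_{ij}{}^k{}_l=\delta^k_iQ_{jl}-\delta^k_jQ_{il}-(Q_{ij}-Q_{ji})\delta^k_l.\tag{7}$$
This is the standard projective decomposition of the curvature with zero Weyl part. ∎

We will use Weyl's classical theorem [W]: for $n\ge3$, the projective Weyl tensor vanishes identically if and only if $\mathscr P$ is flat, that is, locally represented by $\Gamma=0$.

## 6. Proof of Theorem 3

### 6.1. Reduction to a polynomial identity

Since $n\ge3$, the nonsingular projective hypersurface $\{H_x=0\}$ is irreducible. Every nonempty open part of $\Sigma_x$ is Zariski dense in the cone over it.

Its Gauss map is finite, because it is given by forms of positive degree without common zeros. So the Gauss map is an immersion on a nonempty Zariski open set. Immersivity at a real point is exactly nondegeneracy. Hence $\Sigma$ is a dispersion relation in our sense.

Assume light cone compatibility and let $\nabla\in\mathscr P$. By Proposition 5 and Zariski density, $p\wedge\nabla H=H\alpha$, where $\alpha$ is a $2$-form with coefficients linear in $p$. Then $p\wedge\alpha=0$, so $\alpha=p\wedge\theta$ by (K1). Applying (K1) to $\nabla H-H\theta$ gives (5), with $\theta$ independent of $p$ and $B$ a polynomial of degree $m-1$.

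Wedging (5) with $p$ shows that $\theta$, and hence $B$, is unique. They therefore depend smoothly on $x$.

### 6.2. Part (a)

Assume light cone compatibility. By (6) and Euler's identity, the $2$-forms $A^k_l=R^k_l-\frac1m\delta^k_l\,d\theta$ satisfy the hypothesis of Lemma 6. By Lemmas 6 and 7, $\mathscr P$ is flat.

Take coordinates on a ball about $0$ in which $\Gamma=0$ represents $\mathscr P$, and apply §6.1 to this connection. Now (6) gives $p\wedge d\theta=0$, so $d\theta=0$. Write $\theta=d\log f$ and put $B_0=H/f$. Then (5) becomes $\partial_iB_0=p_iB_1$, where $B_1=B/f$.

Suppose that $\partial_iB_{k-1}=p_iB_k$. Symmetry of second derivatives gives $p_j\partial_iB_k=p_i\partial_jB_k$. By (K1), $\partial_iB_k=p_iB_{k+1}$, where $B_{k+1}$ is a field of polynomials of degree $m-k-1$. The process ends with $B_{m+1}=0$. Taylor's formula along the segment from $0$ to $x$ now gives
$$B_0(x,p)=\sum_{k=0}^m\frac{(p_ix^i)^k}{k!}\,B_k(0,p).$$
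This is the required form.

Conversely, if $\Gamma=0$ and $H=f\,\Phi(p,p_ix^i)$, then $\nabla H$ is a multiple of $p$ on $\Sigma$. Proposition 5 gives light cone compatibility.

### 6.3. Part (b)

Write $P=p_1p_2p_3$ and $h^i=\partial h_t/\partial p_i=p_i^2+tp_jp_k$, where $\{i,j,k\}=\{1,2,3\}$. For arbitrary numbers $t\ne-1$ and $t_1,t_2,t_3$, the coefficients (2) satisfy
$$t_iP+\Gamma^k_{ij}\,p_kh^j=p_i\,B^*,\tag{8}$$
where
$$B^*=\sigma_1(p_2p_3-t^2p_1^2)+\sigma_2(p_1p_3-t^2p_2^2)+\sigma_3(p_1p_2-t^2p_3^2).$$
By symmetry it suffices to check this for $i=1$. The left side is then
$$\sigma_1\big((1+t^3)P-t^2p_1h^1\big)+\sigma_2\big(p_3h^1-tp_2h^3\big)+\sigma_3\big(p_2h^1-tp_3h^2\big).$$
The three brackets equal $p_1(p_2p_3-t^2p_1^2)$, $p_1(p_1p_3-t^2p_2^2)$ and $p_1(p_1p_2-t^2p_3^2)$, as required.

Identity (8) and Proposition 5 prove that every pair listed in (b) is light cone compatible. For the converse, assume light cone compatibility.

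*A frame in Hesse form.* Every nonsingular real plane cubic is real projectively equivalent to a curve $h_t=0$ with $t\ne-1$ [BM]. A scalar factor can be absorbed by taking its cube root. So the map $(A,t)\mapsto h_t\circ A$, defined on $GL(3,\mathbb R)\times(\mathbb R\setminus\{-1\})$, is onto the set of nonsingular cubic forms.

This map is a local diffeomorphism. Indeed, the image of its differential at $(\mathrm{Id},t)$ is spanned by $P$ and the nine cubics $p_kh^l$. These nine are independent by (K2). Those with $k\ne l$ involve only monomials $p_a^2p_b$ with $a\neq b$, and those with $k=l$ are $p_k^3+tP$. So $P$ is not in their span, and the rank is ten.

Hence there are locally a frame $e_i$, with dual coframe $\omega^i$, and a function $t$, such that $H=h_t(p_1,p_2,p_3)$ with $p_i=p(e_i)$.

*The connection in this frame.* Let $\nabla\in\mathscr P$, write $\nabla_{e_i}e_j=G^k_{ij}e_k$, and put $t_i=e_i(t)$. Equation (5) reads
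$$t_iP+G^k_{ij}\,p_kh^j=p_iB+\theta_iH.$$
Define $\Gamma$ by (2) with these $t_i$, and subtract (8). The $1$-forms
$$A^k_j=(G^k_{ij}-\Gamma^k_{ij})\,\omega^i-\tfrac13\delta^k_j\theta$$
then satisfy the hypothesis of Lemma 6 with $q=1$. So there are functions $Q_j$ such that
$$G^k_{ij}=\Gamma^k_{ij}+\delta^k_iQ_j+\tfrac13\delta^k_j\theta_i.\tag{9}$$

*Coordinates.* Since $\nabla$ is torsion-free, $[e_i,e_j]=(G^k_{ij}-G^k_{ji})e_k$. As $\Gamma$ is symmetric, (9) gives
$$d\omega^k=\chi\wedge\omega^k,\qquad\chi=(Q_i-\tfrac13\theta_i)\,\omega^i.$$
We finish with a standard argument, used for example in [H1, FK]. Differentiating gives $d\chi\wedge\omega^k=0$ for all $k$, so $d\chi=0$. Locally $\chi=du$, and the forms $e^{-u}\omega^k$ are closed. They are the differentials of coordinates, in which $H=e^{-3u}h_t(p)$.

Now repeat the derivation of (9) for $e^{3u}H$ and the coordinate frame. This time $\chi=0$, so (9) says that $G$ is projectively equivalent to (2).

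*Curvature.* If $t$ depends only on $x^1$, then (2) gives $R_{12}{}^3{}_2=\partial_1\sigma_1$. This component vanishes for every curvature tensor of the form (7). So $\mathscr P$ is not flat whenever $t'/(1+t^3)$ is nonconstant.

### 6.4. Part (c)

Suppose that $\nabla H=0$ on $\Sigma$. Then (5) holds with $B=0$, and (6) becomes
$$\big(R^k_l-\tfrac1m\delta^k_l\,d\theta\big)p_kH^l=0.$$
By (K2), $R^k_l=\frac1m\delta^k_l\,d\theta$. The Bianchi identity forces $d\theta=0$, so $\nabla$ is flat. In its affine coordinates $H=f(x)H_0(p)$, where $\theta=d\log f$.

Conversely, such coordinates give local connections in $\mathscr P$ for which the cones are parallel. These agree on overlaps. Indeed, if $\psi_jH^j$ vanishes on $\Sigma_x$, then it is zero because its degree is less than $m$, and then $\psi=0$ by (K2).

For the same reason of degree, (3) says that a pair satisfying (5) as in §6.1 is Weyl compatible exactly when $B$ lies in the span of the $H^j$ at every point. In case (b),
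$$B^*=t_1p_2p_3+t_2p_1p_3+t_3p_1p_2-t^2\sigma_ih^i.$$
Every nonzero combination of the $h^i$ contains a square $p_i^2$. So $B^*$ lies in their span exactly when $dt=0$.

Finally, let $n,m\ge3$ be arbitrary. Choose a nonsingular $H_0$ of degree $m$ with nonzero real zeros. The space of forms of degree $m-1\ge2$ has dimension greater than $n$, so it contains a form $B$ outside the span of the $H_0^j$. Near $x=0$, the polynomial
$$H=H_0(p)+(p_ix^i)\,B(p)$$
is light cone compatible, but not Weyl compatible, with the standard flat structure. ∎

## 7. Proof of Theorem 4

Assume light cone compatibility. Near a point of $\Sigma$ where, say, $p_1\ne0$, put $B=\nabla_1H/p_1$. By Proposition 5, $\nabla H-Bp$ vanishes on $\Sigma$, so it is smoothly divisible by $H$. Thus (5) holds locally.

Put $T_l=p\wedge R^k_lp_k$. By (6), $T_lH^l=0$ on $\Sigma$. So each exterior component of $T_l\,\partial/\partial p_l$ is a quadratic vector field tangent to $\Sigma_x$.

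If $\Sigma_x$ is generic, then $T_l=p_l\,\alpha$ for a $3$-form $\alpha$ with linear coefficients. From $p\wedge T_l=0$ we get $p\wedge\alpha=0$, so $\alpha=p\wedge F$ by (K1). Hence
$$p\wedge(R^k_lp_k-p_lF)=0.$$
By (K1) and Lemma 7, the projective Weyl tensor vanishes at $x$. By continuity it vanishes everywhere, so $\mathscr P$ is flat.

For a flat structure, take coordinates with $\Gamma=0$. Proposition 5 says that light cone compatibility is equivalent to $\Sigma$ being tangent to all vectors $Z^i\partial/\partial x^i$ with $p(Z)=0$. These vectors span the tangent spaces to the fibres of the submersion $(x,p)\mapsto(p,p_ix^i)$. A hypersurface is everywhere tangent to the fibres of a submersion exactly when it is locally the preimage of a hypersurface. This proves the equivalence.

It remains to show that generic cones are open and dense. Let $\mathcal Q$ be the space of homogeneous quadratic vector fields on $\mathbb R^n$ modulo radial ones, and let $k=\dim\mathcal Q$. Each orthonormal pair $(p,v)$ defines a functional $T\mapsto\langle v,T(p)\rangle$ on $\mathcal Q$. These functionals span $\mathcal Q^*$: a field killed by all of them satisfies $p\wedge T(p)=0$, so it is radial by (K1).

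The manifold of orthonormal pairs is analytic, and connected since $n\ge3$. Hence the $k$-tuples of pairs that give a basis of $\mathcal Q^*$ form an open dense set.

A cone is generic exactly when it has $k$ unit points which, together with their unit normals, form such a tuple. This condition is open. Starting from any closed hypersurface of the sphere, it can be achieved by an arbitrarily small diffeomorphism supported near $k$ distinct points. ∎
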